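\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\counterwithout{subsection}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathbb I}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\type}{\operatorname{type}}

\title{Optimal transfer theorems for $p$-adic $q$-difference equations\\
{\large (regular singular disks and weak Frobenius structure)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

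\begin{document}
\maketitle

\begin{abstract}
We find the best possible transfer theorem in a regular singular disk for $p$-adic
$q$-difference systems, for every $q$ of norm $1$ that is not a root of unity.
The bound is $\chi^d\tau_q(C)$, where $\chi$ is the generic radius of convergence,
$d$ is the degree of the minimal polynomial of the constant term $C$, and $\tau_q(C)$ is a
\emph{$q$-type} attached to $C$. It is attained for every $C$ and every admissible $\chi$.
The same result holds for differential systems. We also construct the
\emph{weak Frobenius structure} without assuming that $q$ is close to $1$, under an
optimal condition on $\chi$.
\end{abstract}

\tableofcontents

\section*{Introduction}

A transfer theorem bounds the radius of convergence of the solutions of a $p$-adic equation at a
given point in terms of their radius $\chi$ at the generic point. For a regular singular point of a
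differential system, such theorems are due to Christol \cite{Ch}, Andr\'e \cite{An} and
Baldassarri--Chiarellotto \cite{BC}; see also \cite[Ch.~VI]{DGS} and \cite[Ch.~13]{Ke2}.
Di Vizio \cite{DV} proved the analogue for $q$-difference systems with $|q|=1$.

Let us recall her result. Consider a system of order $\mu$ on the open unit disk,
\[
Y(qx)=A(x)Y(x),\qquad C=A(0)\in\GL_\mu(K).
\]
Suppose that $C$ is \emph{non-resonant}: no quotient of two eigenvalues equals $q^n$ with $n\ge1$.
Then there is a unique formal matrix $U(x)$ with $U(0)=\I$ and $U(qx)A(x)=CU(x)$, and the problem is to
bound its radius of convergence $r(U)$. Put $|\pi|=p^{-1/(p-1)}$ and
$\type_q(\gamma)=\liminf_n|1-q^n\gamma|^{1/n}$. If $|1-q|<|\pi|$ and $A$ is invertible over the ring
of analytic elements, then \cite[10.3 and 13.1]{DV} give
\begin{equation}\label{eq:DV}
r(U)\ \ge\ \chi(A,q)^{\mu^2}\,|\det C|^{\mu}\prod_{\alpha,\beta}\type_q(\alpha/\beta).
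\end{equation}
The product runs over the ordered pairs of eigenvalues, counted with multiplicity.

The closest improvement that we know of concerns differential equations with rational coefficients
whose exponents lie in $\Z_p$ and have non-Liouville differences. In that case the types disappear, and
Manjra and Remmal \cite[Th\'eor\`eme 2.4.1]{MR} obtain the exponent $\mu$ in place of $\mu^2$.
This leaves open the correct dependence on Liouville exponents, on exponents outside $\Z_p$ and on the
Jordan form, as well as the case where $q$ is not close to $1$.

We determine the exact minimum of $r(U)$ for given $q$, $C$ and $\chi$.
Let $\prod_{j=1}^d(T-\alpha_j)$ be the \emph{minimal} polynomial of $C$, and let $\tau_q(C)$ be the radius
of convergence of the matrix series
\[
\sum_{n\ge0}\Bigl(\prod_{m=1}^n\prod_{j=1}^d(1-q^m)(C-q^m\alpha_j)^{-1}\Bigr)x^n .
\]

\begin{introthm}\label{A}
Let $|q|=1$, with $q$ not a root of unity. Let $A$ be bounded and analytic on the open unit disk, with
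$C=A(0)$ invertible and non-resonant. Then $\chi(A,q)\le\chi(C,q)$ and
\[
r(U)\ \ge\ \chi(A,q)^d\,\tau_q(C).
\]
For every such $C$ and every $\chi\in|K^\times|$ with $\chi\le\chi(C,q)$, equality holds for some system
with $A(0)=C$ and $\chi(A,q)=\chi$.
\end{introthm}

The condition $\chi\in|K^\times|$ can always be met by enlarging $K$. The bound extends to systems with
apparent singularities, which is the setting of \cite{DV}, and it is attained throughout that setting
(Theorem~\ref{thm:general}). It implies \eqref{eq:DV} (Corollary~\ref{cor:compare}).
It also holds, and is optimal, for differential systems (Theorem~\ref{thm:diff}).

The small divisors cost much less than the product in \eqref{eq:DV} suggests. Suppose that the eigenvalues
have norm $1$, and let $t$ be the smallest of the numbers $\type_q(\alpha/\beta)$. We show that
\[
r(U)\ge\chi^d\,t^{\,d-1}\ \text{ always},\qquad
r(U)\ge\chi^d\,t^{\,c_d}\ \text{ if $C$ is diagonalizable and $d\ge2$},
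\]
where
\[
c_d=\sum_{j=1}^{d-1}2^{-\lceil\log_2j\rceil}\ \le\ 1+\tfrac12\log_2(d-1).
\]
None of the exponents $d$, $d-1$, $c_d$ can be lowered.

The proof of \eqref{eq:DV} rests on the weak Frobenius structure \cite[7.4]{DV}, also obtained for
$|1-q|<|\pi|$. Pulita \cite[Second part]{Pu2} notes that confluence \cite{Pu1} provides Frobenius
antecedents over the Robba ring when $|1-q|<1$, and conjectures that a direct proof extending
\cite{DV} to that range is possible. Our method gives such a proof, with the best threshold.

\begin{introthm}\label{B}
Suppose that the reduction of $q$ has finite order $\nu$, and let $h=\nu p^\ell>1$. There is an explicit
number $\chi_h<1$ with the following property. If $A$ is invertible over the ring of analytic elements and
$\chi(A,q)>\chi_h$, then $A$ is gauge equivalent to a matrix $F(x^h)$ with
$\chi(F,q^h)=\chi(A,q)^h$. In every order $\mu$ this fails for some system with $\chi(A,q)=\chi_h$.
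\end{introthm}

Theorem~\ref{A} does not depend on Theorem~\ref{B}. Both come from estimates for polynomials in the
operator $v(x)\mapsto v(qx)A(x)$. The use of a product of shifted operators to remove successive terms
of a series is a form of Dwork's trick. Kedlaya \cite[\S3]{Ke1} and Shiho \cite[\S2]{Sh} use such products
to prove qualitative results on logarithmic connections. What we add is the choice of a product for which
the estimate loses nothing, and the computation of the generic radius of the hypergeometric systems that
show this. Our description of $\chi$ by unions of disks is related to Azzouz's work \cite{Az} on spectra of
differential modules.

\[ \ast\ \ast\ \ast \]

\begin{description}
\item[Chapter \ref{ch:basic}] expresses the generic radius through the operator attached to the system.
\item[Chapter \ref{ch:frob}] proves Theorem~\ref{B}.
\item[Chapter \ref{ch:transfer}] proves Theorem~\ref{A}, and then treats apparent singularities and
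differential systems.
\item[The Appendix] compares the $q$-type of a matrix with the $q$-types of numbers, and finds the
exponent $c_d$.
\end{description}

\section{Basic definitions and estimates}\label{ch:basic}

The field $K$ is algebraically closed, of characteristic $0$, and complete for a non-archimedean norm with
$|p|=p^{-1}$. Its residue field is $k$. The element $q\in K$ has norm $1$ and is not a root of unity.
We write $\nu\le\infty$ for the order of its reduction. The norm of a matrix is the largest norm of its
entries. The symbols $\ll$ and $\asymp$ hide constants independent of the running index or polynomial.

Let $D=D(0,1^-)$ and $D^\times=D\smallsetminus\{0\}$. Let $\B$ be the ring of power series with bounded
coefficients, with the multiplicative norm $\|\sum a_nx^n\|=\sup|a_n|$. The ring $E_0$ of
\emph{analytic elements} is the closure in $\B$ of the rational functions without poles in $D$, and
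$E_0'$ is its fraction field. A nonzero analytic element is a polynomial times a unit
(cf.\ \cite[IV, \S5]{DGS}). So $E_0$ is a principal ideal domain, whose primes are the $x-\zeta$ with
$\zeta\in D$. The residue field of $E_0'$ is $k(x)$. If $E_0^{(h)}=\{f(x^h):f\in E_0\}$, then
\begin{equation}\label{eq:split}
E_0=\bigoplus_{a=0}^{h-1}x^aE_0^{(h)},
\end{equation}
and similarly for $E_0'$. To see this, multiply a denominator by its conjugates under the $h$-th roots of
unity, and pass to the limit.

\subsection{The operator attached to a system}\label{s:op}

We use the notation
\[
(a-b)_{q,n}=\prod_{i=0}^{n-1}(a-q^ib),\qquad B_n(T)=(T-1)_{q,n},\qquad w_n=\prod_{i=1}^n|1-q^i|,
\]
and we write $[n]_q^!$ and $\binom nj_q$ for the $q$-factorials and $q$-binomial coefficients.
The latter lie in $\Z[q]$. Hence $w_{m+n}\le w_mw_n$, and $|B_n(q^m)|\le w_n$ for $m\ge0$. Set
\[
\omega=\omega_q=\lim_n w_n^{1/n}.
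\]
This is $|(q-1)\pi_q|$ in the notation of \cite{DV}. If $\nu=\infty$, then $\omega=1$.
Otherwise let $s\ge1$ be minimal with $|1-q^s|<|\pi|$. Then
\begin{equation}\label{eq:s}
|1-q^{sm}|=|m|\,|1-q^s|,\qquad |1-q^{sm+j}|=|1-q^j|\ge|\pi|\quad(0<j<s),
\end{equation}
so that $\omega^s=|\pi|w_s$. In all cases $0<\omega\le1$ and $|1-q^n|\gg1/n$.
The twisted Taylor formula at $1$ gives the polynomial identity
\begin{equation}\label{eq:vdm}
(T-\alpha)_{q,n}=\sum_{j=0}^n\binom nj_q(1-\alpha)_{q,n-j}\,B_j(T).
\end{equation}

Let $A\in M_\mu(\B)$ and $C=A(0)$. Define a $K$-linear operator on row vectors of power series by
\[
(\Sigma v)(x)=v(qx)A(x).
\]
It acts on matrices row by row. For $f\in K[T]$ we have
\begin{equation}\label{eq:comm}
f(\Sigma)(x^mv)=x^mf(q^m\Sigma)v,\qquad (f(\Sigma)v)(0)=v(0)f(C).
\end{equation}
Therefore the operator norm on $\B^\mu$ satisfies
\begin{equation}\label{eq:norm}
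\|f(\Sigma)\|=\sup_{m\ge0}\|f(q^m\Sigma)\I\|\ \ge\ \sup_{m\ge0}|f(q^m\alpha)|
\quad\text{for every eigenvalue $\alpha$ of $C$.}
\end{equation}

Let $d_qy=(y(qx)-y(x))/((q-1)x)$, and define $G_n$ by $d_q^nY=G_nY$. Thus $G_0=\I$ and
$(q-1)xG_{n+1}=(\Sigma-1)G_n$. By induction,
\begin{equation}\label{eq:Gn}
B_n(\Sigma)\I=q^{n(n-1)/2}(q-1)^nx^nG_n .
\end{equation}
The \emph{generic radius of convergence} \cite[4.2]{DV} is
\[
\chi(A,q)=\min\Bigl(1,\ \liminf_n\bigl\|G_n/[n]_q^!\bigr\|^{-1/n}\Bigr).
\]
This definition and \eqref{eq:Gn} also make sense over $E_0'$. The radius is invariant under the gauge
transformations $A_{[H]}=H(qx)A(x)H(x)^{-1}$, with $H\in\GL_\mu(E_0')$ \cite[4.3]{DV}.
Taking constant terms in \eqref{eq:Gn} shows that $\chi(A,q)\le\chi(C,q)$ for $A\in M_\mu(\B)$.

\begin{lemma}\label{lem:growth}
Let $A\in M_\mu(\B)$, $\chi=\chi(A,q)$ and $b_n=\|B_n(\Sigma)\|$.

\noindent 1) We have $\omega/\chi=\max(\omega,\limsup_n b_n^{1/n})$.

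\noindent 2) For every eigenvalue $\alpha$ of $C$ we have
$\limsup_n\|(\Sigma-q\alpha)_{q,n}\|^{1/n}\le\omega/\chi$.
\end{lemma}

\begin{proof}
1) Put $g_n=\|G_n/[n]_q^!\|=\|B_n(\Sigma)\I\|/w_n$. For $m\ge0$ we have
$B_n(q^mT)=q^{mn}(T-q^{-m})_{q,n}$ and $|(1-q^{-m})_{q,l}|=|B_l(q^m)|\le w_l$.
So \eqref{eq:vdm} and \eqref{eq:norm} give $g_n\le b_n/w_n\le\max_{j\le n}g_j$, which proves the claim.

2) By \eqref{eq:norm}, $|(1-q\alpha)_{q,l}|=|B_l(q^l\alpha)|\le b_l$. Then \eqref{eq:vdm} gives
$\|(\Sigma-q\alpha)_{q,n}\|\le\max_{j\le n}b_jb_{n-j}$, and we apply 1).
\end{proof}

\subsection{Generic radius and $q$-disks}\label{s:disks}

Put $\delta_*=0$ if $\nu<\infty$, and $\delta_*=1$ otherwise. For $\delta>\delta_*$, the integers $m$ with
$|1-q^m|\le\delta$ form a subgroup $h\Z$, with $h=h(\delta)\ge1$. For $h\nmid m$, the number $|1-q^m|$ depends
only on $m$ modulo $h$. The set
\[
S_\delta=\bigcup_{m\in\Z}D(q^m,\delta^+)
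\]
is a disjoint union of $h$ disks. Let $|\cdot|_{a,\delta}$ be the Gauss norm of center $a$ and radius $\delta$
on $K(T)$, and set
\[
\|f\|_\delta=\max_m|f|_{q^m,\delta},\qquad \kappa(\delta)=\kappa_q(\delta)=(\delta\,w_{h-1})^{1/h}.
\]
For every multiple $n$ of $h(\delta)$ we have
\begin{equation}\label{eq:kappa}
\kappa(\delta)^n=\prod_{m=0}^{n-1}\max(\delta,|1-q^m|).
\end{equation}
Since $h(\delta')$ divides $h(\delta)$ for $\delta'\ge\delta$, the function $\kappa$ is continuous and strictly
increasing. We have $\kappa(\delta)=\delta$ for $\delta\ge1$, and $w_h\le\kappa(\delta)^h\le w_{h-1}$ for
$\delta\le1$. Hence $\kappa$ maps $(\delta_*,\infty)$ onto $(\omega,\infty)$.

\begin{lemma}\label{lem:newton}
Let $\alpha_1,\dots,\alpha_d\in S_\delta$. Let $z_0,z_1,\dots$ be the sequence
$\alpha_1,\dots,\alpha_d,q\alpha_1,\dots,q\alpha_d,q^2\alpha_1,\dots$, and put $Q_n=\prod_{i<n}(T-z_i)$.
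For every polynomial $f=\sum f_nQ_n$ we have $|f_n|\ll\|f\|_\delta\,\kappa(\delta)^{-n}$.
\end{lemma}

\begin{proof}
If $z\in D(q^l,\delta^+)$, then $|T-z|_{q^m,\delta}=\max(\delta,|1-q^{l-m}|)$. So
$|Q_n|_{q^m,\delta}\asymp\kappa(\delta)^n$ by \eqref{eq:kappa}.
The coefficient $f_n$ is the sum of the residues of $f/Q_{n+1}$ at its finite poles, which all lie in $S_\delta$.
The residues in a disk $D(a,\delta^+)$ add up to the coefficient of $(T-a)^{-1}$ in the Laurent expansion on a
thin annulus $\delta<|T-a|<\delta+\varepsilon$. This coefficient has norm at most
$\delta\,|f/Q_{n+1}|_{a,\delta}$.
\end{proof}

We say that $\Sigma$ is \emph{$\delta$-bounded} if $\|f(\Sigma)\|\ll\|f\|_\delta$ for $f\in K[T]$.
Since $\|f(qT)\|_\delta=\|f\|_\delta$, it is enough by \eqref{eq:norm} that $\|f(\Sigma)\I\|\ll\|f\|_\delta$.

\begin{prop}\label{prop:bounded}
If $\kappa(\delta)>\omega/\chi(A,q)$, then $\Sigma$ is $\delta$-bounded. If $\Sigma$ is $\delta$-bounded, then
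$\kappa(\delta)\ge\omega/\chi(A,q)$ and the eigenvalues of $C$ lie in $S_\delta$.
\end{prop}

\begin{proof}
In the first case $b_n\ll\kappa(\delta)^n$ by Lemma~\ref{lem:growth}, and we apply Lemma~\ref{lem:newton}
with $Q_n=B_n$.

Conversely, $\delta$-boundedness gives $b_n\ll\|B_n\|_\delta\ll\kappa(\delta)^n$, hence the inequality.
Applied to the powers of $B_h$, it also gives $|B_h(\alpha)|\le\delta w_{h-1}$ for each eigenvalue $\alpha$.
Let $q^a$ be nearest to $\alpha$ among $1,\dots,q^{h-1}$. Then $|\alpha-q^b|\ge|q^a-q^b|$ for $0\le b<h$.
So $|B_h(\alpha)|\ge|\alpha-q^a|\,w_{h-1}$, and $|\alpha-q^a|\le\delta$.
\end{proof}

In particular the eigenvalues satisfy $|\alpha|\le\max(1,\omega/\chi)$, and they have norm $1$ if $\chi>\omega$.

\section{Weak Frobenius structure over a disk}\label{ch:frob}

In this chapter $\nu<\infty$ and $h=\nu p^\ell>1$. The constructions of \cite{Ch}, \cite{DV} and
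\cite[\S10.4]{Ke2} average the Taylor solution over roots of unity. We replace this average by projectors
attached to the components of $S_\delta$. The descent then proceeds as in the differential case.

\subsection{The optimal threshold}

If $0<|1-u|<1$, then $|1-u^p|<|1-u|$, and $|1-u^m|=|1-u|$ for $p\nmid m$. It follows that $h(\delta)=h$
exactly when $|1-q^h|\le\delta<\delta_h$, where $\delta_h=1$ if $\ell=0$ and $\delta_h=|1-q^{h/p}|$ if
$\ell\ge1$. Formula \eqref{eq:kappa}, and its limit as $\delta\to0$, give
\begin{equation}\label{eq:kappah}
\kappa_q(\delta)^h=w_{h-1}\,\kappa_{q^h}(\delta)\quad(0<\delta<\delta_h),\qquad
\omega_q^h=w_{h-1}\,\omega_{q^h}.
\end{equation}
We set
\[
\chi_h=\frac{\omega}{\kappa(\delta_h)}=
\begin{cases}\omega&\text{if }\ell=0,\\ |\pi_{q^{h/p}}|^{p/h}&\text{if }\ell\ge1.\end{cases}
\]
For $|1-q|<|\pi|$ this is the number $|\pi|^{1/p^{\ell-1}}$ of \cite[\S7]{DV}.

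\begin{thm}\label{thm:frob}
Let $A\in\GL_\mu(E_0)$ satisfy $\chi(A,q)>\chi_h$. There are $H\in\GL_\mu(E_0[1/x])$ and $F\in\GL_\mu(E_0)$
such that
\[
A_{[H]}(x)=F(x^h),\qquad \chi(F,q^h)=\chi(A,q)^h .
\]
If all eigenvalues of $A(0)$ satisfy $|\alpha-1|<\delta_h$, one can take $H\in\GL_\mu(E_0)$ and $H(0)=\I$.
\end{thm}

\begin{prop}\label{prop:frobsharp}
For every $\mu$ there is $A\in\GL_\mu(E_0)$ with $\chi(A,q)=\chi_h$ for which $A_{[H]}(x)=F(x^h)$ has no
solution with $H,F\in\GL_\mu(E_0')$.
\end{prop}

\subsection{Proofs of (\ref{thm:frob}) and (\ref{prop:frobsharp})}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
Choose $\delta$ with $h(\delta)=h$ and $\kappa(\delta)>\omega/\chi(A,q)$.

\smallskip\noindent\emph{Step 1. Normal form.}
The eigenvalues of $C$ lie in $S_\delta$ by Proposition~\ref{prop:bounded}. A shearing transformation in
$\GL_\mu(K[x,1/x])$ multiplies them by prescribed powers of $q$, and keeps the matrix invertible at $0$
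(\cite[1.1.1]{Sa}, \cite[17.3]{DV}). So we may assume that they lie in $D(1,\delta^+)$.
Under the last hypothesis of the theorem they lie there already.

\smallskip\noindent\emph{Step 2. The projectors.}
For $0\le a<h$ let $L_a=\prod_{b}(T-q^b)/(q^a-q^b)$, the product being over $0\le b<h$, $b\ne a$.
Since $\prod_{b\neq a}|q^a-q^b|=w_{h-1}$ for every $a$, we have
\begin{equation}\label{eq:lagr}
|L_a-1|_{q^a,\eta}<1,\qquad |L_a|_{q^b,\eta}=\frac{\eta}{|q^a-q^b|}<1\qquad(b\ne a,\ 0<\eta<\delta_h).
\end{equation}
Hence $L_a^{p^n}$ converges for $\|\cdot\|_\delta$ to the characteristic function of $D(q^a,\delta^+)$ in $S_\delta$.
As $\Sigma$ is $\delta$-bounded, the operators $\Theta_a=\lim_nL_a(\Sigma)^{p^n}$ exist on $M=E_0^\mu$.
They are orthogonal idempotents with sum $1$. By \eqref{eq:comm} they satisfy
\[
\Theta_a\,x=x\,\Theta_{a-1}\qquad(a\in\Z/h\Z).
\]
So they commute with $x^h$, then with the rational functions in $E_0^{(h)}$, and by continuity with all of
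$E_0^{(h)}$.

\smallskip\noindent\emph{Step 3. The matrix $H$.}
Put $M_a=\Theta_aM$, so that $xM_{a-1}\subset M_a$. Let $0<a<h$. By Step 1, the idempotent induced by $\Theta_a$
on $M/xM$ has only the eigenvalue $0$, so it vanishes. Thus any $v\in M_a$ has the form $xv'$, and
$v=\Theta_axv'=x\Theta_{a-1}v'$. It follows that
\[
M=\bigoplus_{a=0}^{h-1}x^aM_0 .
\]
The ring $E_0^{(h)}$ is principal and $M$ is free of finite rank over it, so $M_0$ is free. By \eqref{eq:split},
a basis of $M_0$ is an $E_0$-basis of $M$. Its elements are the rows of a matrix $H\in\GL_\mu(E_0)$, which we
normalize by $H(0)=\I$. Since $\Sigma M_0\subset M_0$, we have $\Sigma H=F(x^h)H$, that is, $A_{[H]}=F(x^h)$.
This matrix is invertible over $E_0$, hence over $E_0^{(h)}$ by \eqref{eq:split}.

\smallskip\noindent\emph{Step 4. The generic radius.}
We may now assume that $H=\I$. Let $\Sigma'$ and $\|\cdot\|'_\eta$ refer to the pair $(F,q^h)$. Then
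$\|f(\Sigma)\I\|=\|f(\Sigma')\I\|$. Let $0<\eta<\delta_h$. If $\Sigma'$ is $\eta$-bounded, so is $\Sigma$,
because $\|f\|'_\eta\le\|f\|_\eta$. The converse also holds, because
\[
f(\Sigma)\I=\lim_n\,(fL_0^{p^n})(\Sigma)\I,\qquad \lim_n\|fL_0^{p^n}\|_\eta=\|f\|'_\eta .
\]
The second limit follows from \eqref{eq:lagr} at the radius $\max(\eta,\delta)$.
Take the infimum in \eqref{eq:kappah} over the $\eta<\delta_h$ for which the two operators are $\eta$-bounded.
Proposition~\ref{prop:bounded} gives $(\omega_q/\chi(A,q))^h=w_{h-1}\omega_{q^h}/\chi(F,q^h)$, which is the
required formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frobsharp}]
Put $(g,c)=(1,1)$ if $\ell=0$, and $(g,c)=(h/p,\,q^{h/p}-1)$ if $\ell\ge1$. We take
$A=\mathrm{diag}(1+cx^g,1,\dots,1)$. By passing to determinants, it suffices to treat $\mu=1$.
On series in $x^g$, the operator $\Sigma-1$ has norm at most $|c|=\delta_h$. So
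$\|f(\Sigma)1\|\le|f|_{1,\delta_h}$, and $\chi(A,q)\ge\chi_h$ by Proposition~\ref{prop:bounded}.
By Theorem~\ref{thm:frob}, equality will follow once we show that $H$ and $F$ do not exist.

Suppose that $(1+cx^g)H(qx)=F(x^h)H(x)$. Split $H$ as in \eqref{eq:split}, with $g$ in place of $h$.
Each component satisfies the same equation. So we may assume that $H=x^bH_1(X)$, with $X=x^g$ and $\|H_1\|=1$.
Then
\[
(1+cX)\,H_1(q^gX)/H_1(X)=q^{-b}F(X^{h/g}).
\]
If $\ell=0$, the reduction of the left side has a simple pole at infinity, so it cannot lie in $k(X^h)$.
If $\ell\ge1$, subtract $1$, divide by $c$ and reduce. We get $X+X\bar H_1'/\bar H_1\in k(X^p)$, which is
impossible for the same reason.
\end{proof}

\section{Transfer theorems in regular singular disks}\label{ch:transfer}

We first prove the lower bound and construct the systems that attain it, with no condition on $\nu$.
We then turn to apparent singularities and to differential systems.

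\subsection{The transfer theorem}\label{s:transfer}

Let $C\in\GL_\mu(K)$ be non-resonant, with minimal polynomial $P(T)=\prod_{j=1}^d(T-\alpha_j)$. Set
\[
\Pi_n(T)=\prod_{j=1}^d(T-q\alpha_j)_{q,n}=\prod_{m=1}^nq^{md}P(q^{-m}T).
\]
The matrices $\Pi_n(C)$ are invertible.

\begin{defn}
The \emph{$q$-type of the matrix $C$} is $\tau_q(C)=\omega^{-d}\liminf_n|\Pi_n(C)^{-1}|^{-1/n}$.
\end{defn}

This agrees with the definition in the Introduction. It depends only on $P$, since all norms on $K[T]/(P)$
are equivalent.

\begin{thm}\label{thm:transfer}
Let $A\in M_\mu(\B)$ satisfy $A(0)=C$. Let $U=\sum U_nx^n$ be the solution of $U(qx)A(x)=CU(x)$ with $U_0=\I$.
Then
\[
\min(1,r(U))\ \ge\ \chi(A,q)^d\,\tau_q(C).
\]
\end{thm}

\begin{proof}
The series $U$ exists and is unique, because $X\mapsto q^nXC-CX$ is invertible for $n\ge1$.
Its equation reads $\Sigma U=CU$. Hence $\Pi_n(\Sigma)U=\Pi_n(C)U$.

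By \eqref{eq:comm} we have $P(q^{-m}\Sigma)(x^mv)=x^mP(\Sigma)v$, and $P(\Sigma)v$ has constant term
$v(0)P(C)=0$. So $P(q^{-m}\Sigma)$ maps $x^mK[[x]]^\mu$ into $x^{m+1}K[[x]]^\mu$.
Apply this for $m=1,\dots,n$ in turn to the rows of $U-\I$. We obtain
\begin{equation}\label{eq:congr}
\Pi_n(C)\,U\equiv\Pi_n(\Sigma)\I\pmod{x^{n+1}} .
\end{equation}
Therefore
\[
\max_{0\le m\le n}|U_m|\ \le\ |\Pi_n(C)^{-1}|\,\prod_{j=1}^d\|(\Sigma-q\alpha_j)_{q,n}\| .
\]
By Lemma~\ref{lem:growth}, the $n$-th root of the right side has upper limit at most
$(\omega^d\tau_q(C))^{-1}(\omega/\chi(A,q))^d$.
\end{proof}

\subsection{Optimality}\label{s:opt}

The extremal systems come from the confluent basic hypergeometric equation $P(\sigma_q)y=cxy$, where
$\sigma_qy(x)=y(qx)$. Let $J$ be the $d\times d$ matrix with diagonal $\alpha_1,\dots,\alpha_d$, with $1$ on the
superdiagonal, and with $0$ elsewhere. Let $N$ be the matrix whose only nonzero entry is a $1$ in position $(d,1)$.
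The last standard column vector is cyclic for $J$, so the minimal polynomial of $J$ is $P$.
After a constant gauge transformation we can write $C=J\oplus C'$.

\begin{thm}\label{thm:opt}
Let $0<\chi\le\chi(C,q)$, and let $c\in K$ satisfy $|c|=(\omega/\chi)^d$. Then the matrix
$A=(J+cxN)\oplus C'$ satisfies
\[
\chi(A,q)=\chi,\qquad r(U)=\chi^d\,\tau_q(C).
\]
If $\chi\ge\omega$ and the $\alpha_j$ have norm $1$, in particular if $\chi>\omega$, then $A\in\GL_\mu(E_0)$.
\end{thm}

\begin{proof}
The last assertion follows from $\det(J+cxN)=\det J\pm cx$.

\smallskip\noindent\emph{Step 1. If the $\alpha_j$ lie in $S_\delta$ and $|c|\le\kappa(\delta)^d$, then $\Sigma$ is
$\delta$-bounded.}

Let $e_1,\dots,e_d$ be the first $d$ rows of $\I$. We have $(\Sigma-\alpha_j)e_j=e_{j+1}$ for $j<d$, and
$(\Sigma-\alpha_d)e_d=cxe_1$. For the polynomials $Q_n$ of Lemma~\ref{lem:newton}, \eqref{eq:comm} then gives
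\begin{equation}\label{eq:chain}
Q_{nd+j-1}(\Sigma)e_1=q^{\ast}c^nx^ne_j\qquad(n\ge0,\ 1\le j\le d),
\end{equation}
where $q^\ast$ denotes a power of $q$. That lemma yields $\|f(\Sigma)e_1\|\ll\|f\|_\delta$.
The same bound follows for $e_j=Q_{j-1}(\Sigma)e_1$. Taking constant terms, we get $|f(J)|\ll\|f\|_\delta$.
Since $P(C')=0$, we have $|f(C')|\ll|f(J)|$, which bounds the remaining rows.

\smallskip\noindent\emph{Step 2. The generic radius.}

If $\kappa(\delta)>\omega/\chi$, the $\alpha_j$ lie in $S_\delta$, by Proposition~\ref{prop:bounded} for the constant
system $C$. So Step 1 applies to all such $\delta$, and $\chi(A,q)\ge\chi$.
On the other hand, $B_{nd}$ is $Q_{nd}$ plus a combination of the $Q_i$ with $i<nd$.
Hence $\|B_{nd}(\Sigma)e_1\|\ge|c|^n$ by \eqref{eq:chain}, and $\chi(A,q)\le\chi$ by Lemma~\ref{lem:growth}.

\smallskip\noindent\emph{Step 3. The radius of $U$.}

The matrix $U$ is block diagonal. Let $u_{n,j}$ be the $j$-th column of the first block of $U_n$.
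For $n\ge1$ the equation of $U$ reads
\[
(J-q^n\alpha_1)u_{n,1}=cq^{n-1}u_{n-1,d},\qquad (J-q^n\alpha_j)u_{n,j}=q^nu_{n,j-1}\quad(2\le j\le d).
\]
So $u_{n,d}=q^\ast c^n\,\Pi_n(J)^{-1}u_{0,d}$. As $u_{0,d}$ is cyclic for $J$, the map $g\mapsto|gu_{0,d}|$ is a norm
on the algebra $K[J]$. Hence $|u_{n,d}|\asymp|c|^n|\Pi_n(C)^{-1}|$, and $r(U)\le\chi^d\tau_q(C)$.
Theorem~\ref{thm:transfer} gives the opposite inequality.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\subsection{More general statements}

Suppose first that $\nu<\infty$, as in \cite{DV}. The orbit of $\xi\in D^\times$ is \emph{ordinary}
(resp.\ \emph{at worst apparent}) if the system has a solution matrix that is invertible over the ring of analytic
(resp.\ meromorphic) functions on $q^\Z D(\xi,\eta^-)$, for some small $\eta>0$ \cite[3.9]{DV}.

Apparent singularities can give poles to $U$, as $A=(\xi-qx)/(\xi-x)$ shows. The natural quantity is then the
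radius of meromorphy $r_{\rm mer}(U)$, that is, the largest $\rho\le1$ such that $U$ is meromorphic on $D(0,\rho^-)$.
If $A^{\pm1}$ has no pole in $D^\times$, then $r_{\rm mer}(U)=\min(1,r(U))$. Indeed, a nonzero pole of $U$ would
propagate to an infinite orbit inside a closed disk.

Any constant matrix $A_{[U]}$ can be made non-resonant by multiplying $U$ by suitable powers of $x$ on the
generalized eigenspaces. This does not change the radii.

\begin{thm}\label{thm:general}
Let $\nu<\infty$. Let $A\in\GL_\mu(E_0')$ have at worst apparent singularities in $D^\times$, and let
$U\in\GL_\mu(K((x)))$ be such that $C=A_{[U]}$ is constant and non-resonant. Put $\chi=\chi(A,q)$. Then:

\noindent 1) $r_{\rm mer}(U)\ge\chi^d\tau_q(C)$.

\noindent 2) $\omega\le\chi\le\chi(C,q)$, and every eigenvalue of $C$ has the same reduction as a power of $q$.

\noindent Conversely, let $C$ be non-resonant and $\chi\in|K^\times|$, and suppose that they satisfy 2). Then they
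arise from a system with only ordinary orbits in $D^\times$ for which 1) is an equality.
\end{thm}

\begin{proof}
1) We remove the apparent singularities (cf.\ \cite[3.11]{DV}). For $\zeta\in D$ put $O_\zeta=K[[x-\zeta]]$.
Only finitely many orbits in $D^\times$ contain a pole of $A^{\pm1}$. For each of them choose a meromorphic solution
$Y$, and put $\Lambda_\zeta=O_\zeta^\mu Y^{-1}$ along that orbit. Put $\Lambda_0=O_0^\mu U$, and
$\Lambda_\zeta=O_\zeta^\mu$ at all other points. Then $\Sigma\Lambda_{q\zeta}=\Lambda_\zeta$ for all $\zeta$.

An orbit lies in finitely many closed subdisks of the domain of $Y$, so $\Lambda_\zeta=O_\zeta^\mu$ for all but finitely
many $\zeta$. Since $E_0$ is principal, there is $H\in\GL_\mu(E_0')$ with $\Lambda_\zeta=O_\zeta^\mu H$ for all $\zeta$.
Then $A_{[H]}\in\GL_\mu(E_0)$ and $UH^{-1}\in\GL_\mu(K[[x]])$. Normalize $H$ by $(UH^{-1})(0)=\I$, so that
$A_{[H]}(0)=C$. Theorem~\ref{thm:transfer} for $A_{[H]}$ now gives 1).

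2) We may replace $A$ by $A_{[H]}$. This already gives $\chi\le\chi(C,q)$. The local solutions and their inverses
now have no poles, since poles would propagate along orbits. So for $\xi\in D^\times$ and $n=\nu p^l$,
\begin{equation}\label{eq:return}
A^{(n)}(\xi):=A(q^{n-1}\xi)\cdots A(\xi)=Y(q^n\xi)Y(\xi)^{-1}\longrightarrow\I\qquad(l\to\infty).
\end{equation}
By the cyclic vector lemma (cf.\ \cite[4.5]{DV}), there is $V\in\GL_\mu(E_0')$ such that $A_{[V]}$ is a companion
matrix. Let $(a_0,\dots,a_{\mu-1})$ be its last row, and suppose that $\max\|a_i\|>1$. Take $|\xi|$ close to $1$.
Then the $a_i$ and the entries of $V^{\pm1}$ have constant norm on the circle $|x|=|\xi|$, and there is
$\gamma\in K$ with $|\gamma|=\max_i|a_i(\xi)|^{1/(\mu-i)}>1$.

A constant diagonal conjugation turns $\gamma^{-1}A_{[V]}$ into the companion matrix with last row
$(a_i\gamma^{i-\mu})$. Along the circle its reductions are block triangular. They have an invertible lower block of
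fixed size, which begins at the first unit of the last row. Their products are therefore nonzero.
So $|A^{(n)}(\xi)|\asymp|\gamma|^n$, which contradicts \eqref{eq:return}.
Thus $\|A_{[V]}\|\le1$, and \eqref{eq:Gn} gives $\chi\ge\omega$.

The eigenvalues of $C$ now have norm at most $1$. Put $C$ in Jordan form. For small $|\xi|$, every $A(q^m\xi)$
reduces to $\bar C$. By \eqref{eq:return}, $\bar C^{\nu p^l}=\I$ for large $l$. So the eigenvalues of $\bar C$ are
$\nu$-th roots of unity, that is, powers of $\bar q$.

For the converse take the system of Theorem~\ref{thm:opt}. It has $|c|\le1$ and lies in $\GL_\mu(E_0)$.
It remains to show that the orbit of each $\xi\in D^\times$ is ordinary. After a rescaling $x\mapsto\lambda x$ with
$|\xi|<|\lambda|<1$, we may assume that $|c|<1$. By Step 1 of that proof, $\Sigma$ is $\delta$-bounded for some
$\delta<1$.

Let $n=\nu p^l$ and $Q=q^n$. Since $\|T^\nu-1\|_\delta<1$, we have $\|T^n-1\|_\delta\ll p^{-l}\ll|Q-1|$.
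So there is $R\ge1$, independent of $l$, with $\|\Sigma^n-Q^j\|\le R|Q-1|$ for all $j$.
By \eqref{eq:Gn}, the matrices $G_m'$ of the system $Y(Qx)=A^{(n)}(x)Y(x)$ satisfy $|G'_m(\xi)|\le(R/|\xi|)^m$.
Take $l$ so large that $|Q-1|<|\pi|/R$. The twisted Taylor solution
$\sum_m G'_m(\xi)(x-\xi)_{Q,m}/[m]_Q^!$ then converges on the $Q$-invariant disk $|x-\xi|<|\pi\xi|/R$
\cite[1.4 and \S3]{DV}. Its determinant has no zeros, since they would form a $Q$-invariant set.

Restrict this solution to an open disk of radius slightly larger than $|(Q-1)\xi|$. The images of this disk under
$1,q,\dots,q^{n-1}$ are disjoint. So $Y(q^jx)=A^{(j)}(x)Y(x)$ defines the required solution.
\end{proof}

In \cite[7.5]{DV} all matrices in $\GL_\mu(E_0)$ are treated as having only ordinary orbits. By 2) they form a larger
class, which includes systems with $\chi<\omega$. For these, invertibility of $A$ improves the bound.
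The next result gives the minimum in the range $\chi\le\omega$, for any $\nu$. Here we prescribe the eigenvalues of
$C$ with their multiplicities. We do not determine this minimum for each Jordan form.

\begin{prop}
Let $\mu\ge2$. Let $J$, $N$ and $\Pi_n$ be formed from a non-resonant list $\alpha_1,\dots,\alpha_\mu\in K^\times$, and let
$R\ge\max(1,|\alpha_1|,\dots,|\alpha_\mu|)$. Suppose that $A\in\GL_\mu(\B)$, that $C=A(0)$ has the eigenvalues $\alpha_j$,
and that $\chi(A,q)\ge\omega/R$. Then
\[
r(U)\ \ge\ R^{1-\mu}\liminf_n|J^n\Pi_n(J)^{-1}|^{-1/n}.
\]
For $|c|=R^{\mu-1}$, the matrix $A=(\I+cxN)J$ satisfies these hypotheses and gives equality.
\end{prop}

\begin{proof}
Formula \eqref{eq:vdm} with $\alpha=0$ gives $\limsup\|\Sigma^n\|^{1/n}\le R$. The unit $\det A$ has norm $|\det C|$.
By Cramer's rule, $\limsup\|\Sigma^{-n}\|^{1/n}\le1/\rho$, where $\rho=R^{1-\mu}|\det C|$.
Since $\rho\le|\alpha_j|\le R$, the Laurent polynomial $T^{-n}\Pi_n(T)$ has Gauss norm $R^{(\mu-1)n}$ at both radii
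$\rho$ and $R$. Hence $\limsup\|\Sigma^{-n}\Pi_n(\Sigma)\|^{1/n}\le R^{\mu-1}$.
The congruence \eqref{eq:congr} used only that $P(C)=0$. Applying $\Sigma^{-n}$ to it gives
\[
|U_n|\le|C^n\Pi_n(C)^{-1}|\,\|\Sigma^{-n}\Pi_n(\Sigma)\|\ll|J^n\Pi_n(J)^{-1}|\,\|\Sigma^{-n}\Pi_n(\Sigma)\|,
\]
and the bound follows.

In the example $\det A=\det J$, and $\Sigma$ has norm at most $R$ for the norm $\max_jR^j\|v_j\|$ on rows.
So $\chi(A,q)\ge\omega/R$. With $y_n=q^nu_{n,1}+cq^{n-1}u_{n-1,\mu}$, the first two relations in Step 3 of
Theorem~\ref{thm:opt} become
\[
(J-q^n\alpha_1)y_n=cq^{n-1}Ju_{n-1,\mu},\qquad (J-q^n\alpha_2)u_{n,2}=y_n .
\]
The others are unchanged. Thus $u_{n,\mu}=q^\ast c^nJ^n\Pi_n(J)^{-1}u_{0,\mu}$, and we conclude as in that step.
\end{proof}

\subsection{Differential systems}

Consider $xY'=G(x)Y$ with $G\in M_\mu(\B)$. Define $G_n$ by $Y^{(n)}=G_nY$, and let
$\chi(G)=\min(1,\liminf\|G_n/n!\|^{-1/n})$. Suppose that no two eigenvalues of $C=G(0)$ differ by a nonzero integer.
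Let $\prod_{j=1}^d(T-\alpha_j)$ be the minimal polynomial of $C$, and set
\[
\Pi_n(T)=\prod_{m=1}^n\prod_{j=1}^d(T-\alpha_j-m),\qquad \tau(C)=|\pi|^{-d}\liminf_n|\Pi_n(C)^{-1}|^{-1/n}.
\]

\begin{thm}\label{thm:diff}
The formal solution of $xU'+UG=CU$ with $U(0)=\I$ satisfies $r(U)\ge\chi(G)^d\tau(C)$.
One has $\chi(G)\le\chi(C)$. If $0<\chi\le\chi(C)$, $C=J\oplus C'$ and $|c|=(|\pi|/\chi)^d$, then
$G=(J+cxN)\oplus C'$ has $\chi(G)=\chi$ and $r(U)=\chi^d\tau(C)$.
\end{thm}

\begin{proof}
Put $\Sigma v=xv'+vG$. In \S\S\ref{s:op}, \ref{s:disks}, \ref{s:transfer} and \ref{s:opt}, replace the isometry
$T\mapsto qT$ by $T\mapsto T+1$, and the base point $1$ by $0$. Thus
\[
B_n=T(T-1)\cdots(T-n+1),\quad w_n=|n!|,\quad\omega=|\pi|,\quad S_\delta=\bigcup_{m\in\Z}D(m,\delta^+),\quad\delta_*=0 .
\]
Formulas \eqref{eq:comm}, \eqref{eq:Gn} and \eqref{eq:vdm} become
\[
f(\Sigma)(x^mv)=x^mf(\Sigma+m)v,\qquad B_n(\Sigma)\I=x^nG_n,\qquad
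B_n(T+a)=\sum_j\binom njB_{n-j}(a)B_j(T).
\]
The two estimates used in Lemma~\ref{lem:growth} become $|B_l(m)|\le|l!|$ and
$|B_l(-\alpha-1)|=|B_l(\alpha+l)|\le b_l$. In \S\ref{s:disks}, $|1-q^m|$ becomes $|m|$.
The equation of $U$ is again $\Sigma U=CU$, so \eqref{eq:congr} holds.
For the example, \eqref{eq:chain} holds without the factor $q^\ast$, and the recurrence is
\[
(J-\alpha_1-n)u_{n,1}=cu_{n-1,d},\qquad(J-\alpha_j-n)u_{n,j}=u_{n,j-1}.
\]
With these formulas the proofs of Theorems~\ref{thm:transfer} and \ref{thm:opt} apply line by line.
\end{proof}

\section*{Appendix. The $q$-type of a matrix}
\addcontentsline{toc}{section}{Appendix. The $q$-type of a matrix}

Let $C$ be non-resonant. For eigenvalues $\alpha,\beta$, let $e_\alpha$ be the multiplicity of $\alpha$ in the minimal
polynomial, and put
\[
t_{\alpha\beta}=\type_q(\beta/\alpha)\in[0,1],\qquad t=\min_{\alpha,\beta}t_{\alpha\beta}.
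\]
Note that $t_{\alpha\alpha}=1$. We use the convention $0^0=1$.

\subsection{Comparison with the $q$-types of numbers}

\begin{prop}\label{prop:type}
We have
\[
\tau_q(C)\ \ge\ \min_\alpha\Bigl(|\alpha|^d\,\bigl(\min_\beta t_{\alpha\beta}\bigr)^{e_\alpha-1}
\prod_{\beta\ne\alpha}t_{\alpha\beta}^{\,e_\beta}\Bigr)\ \ge\ \min_\alpha|\alpha|^d\;t^{\,d-1}.
\]
\end{prop}

\begin{proof}
Fix $\alpha$, and put $s_n(\beta)=\min_{1\le m\le n}|1-q^m\beta/\alpha|$. Then
$\liminf s_n(\beta)^{1/n}\ge t_{\alpha\beta}$. If the minimum is reached at $l$, the ultrametric inequality gives
$|1-q^m\beta/\alpha|\ge|1-q^{m-l}|$ for $1\le m\le n$. Since $w_{l-1}w_{n-l}\ge w_{n-1}$, we get
\begin{equation}\label{eq:lower}
|\Pi_n(\alpha)|\ \ge\ |\alpha|^{dn}\,w_{n-1}^d\prod_\beta s_n(\beta)^{e_\beta}.
\end{equation}
On the generalized eigenspace of $\alpha$ write $C=\alpha(1+Z)$, with $Z^{e_\alpha}=0$. There
\[
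\Pi_n(C)^{-1}=\Pi_n(\alpha)^{-1}\prod_{m,j}\Bigl(1+\frac{Z}{1-q^m\alpha_j/\alpha}\Bigr)^{-1}.
\]
In the product, the coefficient of $Z^i$ has norm at most $(\min_\beta s_n(\beta))^{-i}$, and only $i<e_\alpha$ occurs.
Taking $n$-th roots gives the result.
\end{proof}

\begin{cor}\label{cor:compare}
The bound $\chi^d\tau_q(C)$ of Theorem~\ref{thm:transfer} is at least the right side of \eqref{eq:DV}.
\end{cor}

\begin{proof}
Every eigenvalue satisfies $\chi|\alpha|\le\max(\chi,\omega)\le1$. Hence $(\chi|\alpha|)^d\ge\chi^{\mu^2}|\det C|^\mu$.
In \eqref{eq:DV}, the factor $t_{\alpha\beta}$ occurs at least $e_\alpha e_\beta\ge e_\alpha+e_\beta-1$ times.
\end{proof}

\subsection{The best exponent for diagonalizable matrices}

\begin{prop}\label{prop:log}
Let $C$ be diagonalizable, with $d\ge2$ distinct eigenvalues, all of norm $1$. Then $\tau_q(C)\ge t^{c_d}$.
If $\nu<\infty$, then for every $d\ge2$ and $t\in(0,1)$ there is such a matrix with $\chi(C,q)=1$ and
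$\tau_q(C)=t^{c_d}$.
\end{prop}

The reason is that two very small divisors cannot occur at nearby indices. The next lemma, of a kind familiar from
greedy algorithms for Steiner trees, measures this. Let $\lambda:[1,\infty)\to\mathbb R$ satisfy $\lambda(2^i)=i$ and be
affine between consecutive powers of $2$. It is concave and increasing, and
\[
\lambda(y)\le\log_2y,\qquad\lambda(2y)=\lambda(y)+1,\qquad c_d=1+\tfrac12\lambda(d-1).
\]

\begin{lemma}\label{lem:interval}
Place $l\ge1$ points one after another in $[0,1]$, and charge each with its distance to the nearest occupied point.
If $0$ and $1$ are occupied at the start, the total charge is at most $\frac12\lambda(l+1)$.
If only $0$ is occupied, it is at most $1+\frac12\lambda(l)$.
\end{lemma}

\begin{proof}
We use induction on $l$; with no points the charge is $0$. Let the first point be $y$. Suppose that $a$ later points
fall in $[0,y]$ and $b$ in $(y,1]$, where $a+b=l-1$. In the first case the total is at most
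\[
\min(y,1-y)+\tfrac12y\,\lambda(a+1)+\tfrac12(1-y)\,\lambda(b+1).
\]
This function is affine on each half of $[0,1]$. At $y=0$ and $y=1$ it is at most $\frac12\lambda(l)$.
At $y=\frac12$ it is at most $\frac12+\frac12\lambda(\frac{l+1}2)=\frac12\lambda(l+1)$, by concavity.
In the second case the total is at most $y\,(1+\frac12\lambda(a+1))+(1-y)(1+\frac12\lambda(l))$, and $a+1\le l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
We write $|\cdot|_\infty$ for the usual absolute value and $v_p$ for the $p$-adic valuation.

\smallskip\noindent\emph{Step 1. The inequality.}
We may assume that $t>0$. Let $0<t'<t$. For distinct eigenvalues $\beta,\gamma$ we have
$|\beta-q^m\gamma|\gg t'^{\,|m|_\infty}$ for all $m\in\Z$. Fix $n$ and an eigenvalue $\alpha=\beta_0$, and put $m_0=0$.
Order the other eigenvalues $\beta_1,\dots,\beta_{d-1}$ so that the numbers
$s_n(\beta_j)=|\alpha-q^{m_j}\beta_j|$, with $1\le m_j\le n$, are nondecreasing. For $0\le i<j$ we then have
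\[
s_n(\beta_j)\ \ge\ |q^{m_i}\beta_i-q^{m_j}\beta_j|\ \gg\ t'^{\,|m_j-m_i|_\infty}.
\]
Lemma~\ref{lem:interval}, applied to the points $m_j/n$, gives $\prod_{j\ge1}s_n(\beta_j)\gg t'^{\,c_dn}$.
Also $s_n(\alpha)\gg1/n$. Now use \eqref{eq:lower} and let $t'\to t$.

\smallskip\noindent\emph{Step 2. Construction of the eigenvalues.}
Let $s$ be as in \eqref{eq:s}, put $u=q^s$, and define $\theta>0$ by $p^{-\theta}=t^s$.
Let $y_0,y_1,\dots$ be the sequence $0,1,\frac12,\frac14,\frac34,\frac18,\frac38,\dots$. Then
\[
g_j:=\min_{i<j}|y_j-y_i|_\infty=2^{-\lceil\log_2j\rceil}.
\]
Take an integer $L>\theta$ and a large integer $N_1$. For $r\ge1$ and $1\le j<d$ put
\[
N_{r+1}=p^{LN_r},\qquad k_{j,r}=\lfloor\theta g_jN_r\rfloor-j .
\]
The $k_{j,r}$ are positive, strictly decreasing in $j$ and strictly increasing in $r$.
Since $p^{k_{j,r}+1}=o(N_{r+1})$, we can choose positive integers $m_{j,r}\sim y_jN_r$ with
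$v_p(m_{j,r+1}-m_{j,r})=k_{j,r}$. Put $m_{0,r}=0$, and for $0\le j<d$ set
\[
a_j=\lim_r m_{j,r}\in\Z_p,\qquad\beta_j=u^{-a_j},\qquad C=\mathrm{diag}(\beta_0,\dots,\beta_{d-1}).
\]
The $\beta_j$ are limits of nonnegative powers of $q$. So $|B_n(\beta_j)|\le w_n$ and $\chi(C,q)=1$.

\smallskip\noindent\emph{Step 3. All the types are at least $t$.}
Let $i<j$, and put $b=a_j-a_i$ and $b_r=m_{j,r}-m_{i,r}$. Then
\[
v_p(b-b_r)=k_{j,r}\le(\theta+o(1))\,|b_r|_\infty .
\]
As $k_{j,r}\asymp N_r$ and $b_r=O(N_r)$, the number $b$ is not an integer.
Let $m$ be an integer different from all the $b_r$, with $|m|_\infty$ large, and choose $r$ with
$N_{r-1}^2\le|m|_\infty<N_r^2$. Then $v_p(b_r-m)=O(\log N_r)<k_{j,r}$.
Hence $v_p(b-m)=O(N_{r-1})=o(|m|_\infty)$.

Now $|\beta_i-q^{sm}\beta_j|=|1-u|\,|m-b|$, while $|\beta_i-q^m\beta_j|\ge|\pi|$ if $s\nmid m$.
So the $\beta_j$ are distinct, $C$ is non-resonant, and all the types are at least $p^{-\theta/s}=t$.

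\smallskip\noindent\emph{Step 4. Equality.}
Take $n=s\max_jm_{j,r}\sim sN_r$. Let $j\ge1$ and $l=sm_{j,r}$. For large $r$, the number
$|1-q^l\beta_j|=|1-u|\,p^{-k_{j,r}}$ is smaller than every $|1-q^m|$ with $1\le m\le n$. Hence
\begin{equation}\label{eq:exact}
\prod_{m=1}^n|1-q^m\beta_j|=|1-u|\,p^{-k_{j,r}}\,w_{l-1}w_{n-l}=\omega^n\,t^{\,g_jn}\,e^{o(n)}.
\end{equation}
For $j=0$ the product is $w_n$. So $|\Pi_n(1)|=\omega^{dn}t^{c_dn}e^{o(n)}$ along this sequence, and
$\tau_q(C)\le t^{c_d}$. By Steps 1 and 3, the smallest type is exactly $t$, and $\tau_q(C)=t^{c_d}$.
\end{proof}

\begin{rmk}
Let $C$ instead have minimal polynomial $(T-1)(T-\beta_1)^{d-1}$. The Taylor formula gives
$|f(C)|\ll\|f\|_\delta$ for every $\delta>0$, so $\chi(C,q)=1$. By \eqref{eq:exact} and
Proposition~\ref{prop:type}, $\tau_q(C)=t^{d-1}$. Theorem~\ref{thm:opt} now shows that both bounds
$\chi^dt^{d-1}$ and $\chi^dt^{c_d}$ of the Introduction are attained, for every $t\in(0,1)$ and every
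$\chi\in|K^\times|$ with $\chi\le1$, whenever $\nu<\infty$.
\end{rmk}

\end{document}
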